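# Maximal flows through tilted cylinders of arbitrary height in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a strong law of large numbers for the maximal flow through a tilted cylinder in first passage percolation on $\mathbb Z^d$, $d\ge2$. The height may tend to infinity at any rate, including exponentially in the area of the base. For finite capacities, no moment is needed when the height is at least logarithmic, and any positive moment suffices otherwise. Both conditions are optimal. We also find the lower large deviation rate. Finally, we settle a conjecture of Rossignol and Théret: their flat-cut formula is true for all sufficiently tall cylinders, but false in general in every dimension $d\ge3$.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and $k=d-1$. The edges of $\mathbb Z^d$ carry i.i.d. capacities $t(e)\in[0,\infty]$, distributed as $t$. Our only standing assumption is
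$$\mathbb P(t=\infty)<p_c,$$
where $p_c$ is the bond percolation threshold. Write $t_{\min}=\operatorname{ess\,inf}t$.

Let $v$ be a unit vector. Let $A$ be a compact convex subset of a hyperplane normal to $v$, with $k$-dimensional volume $|A|>0$. For $h\ge2$ put $\operatorname{cyl}(A,h)=A+[-h,h]v$. The *top* of this cylinder is the set of its lattice points that are joined to an outside point by an edge meeting $A+hv$. The *bottom* is defined in the same way with $A-hv$.

A *crossing* is a lattice path in the cylinder from bottom to top, and a *cut* is an edge set meeting every crossing. The maximal flow $\phi(A,h)$ equals the least total capacity of a cut. We study
$$\phi_n=\phi(nA,h_n),\qquad h_n\to\infty .$$
We write $\nu$ for the flow constant (see §2), extended homogeneously to $\mathbb R^d$.

### 1.2 Previous results

Rossignol and Théret [RT1] treated $d=2$ with $\log h_n=o(n)$. If $h_n/n\to H\in[0,\infty]$, they showed that $\phi_n/n^k$ converges to
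$$\Phi^{\rm flat}(H)=|A|\min\Big\{\nu(v-p):\ p\perp v,\ \max_{x,y\in A}p\cdot(x-y)\le 2H\Big\}.$$
The convergence is in $L^1$ if $\mathbb Et<\infty$. It is almost sure if moreover $\mathbb Et^2<\infty$ or $A$ is centred at the origin. In their final remark they conjectured the same formula for hyperrectangles in dimension $d\ge3$, when $\mathbb Et<\infty$ and $\log h_n=o(n^k)$.

In general dimension, the best results I know are the following.

* **Axis-parallel cylinders** with $\log h_n=o(n^k)$ and finite mean are treated in [RT2], following [GK, K, Z].
* **Proportional heights** $h_n=Hn$ are covered by the theorem of Cerf and Théret [CT1] on dilates of a fixed domain. It assumes an exponential moment, and the limit is an infimum over sets of finite perimeter.
* **Without moments**, the law of large numbers is known for $\log n\ll h_n\ll n$ [RT4].
* **The lower large deviation rate** is known, under moment assumptions, for axis-parallel cylinders and for $h_n=o(n)$ [RT2], and for $d=2$ [RT3]. For dilates of a fixed domain with bounded capacities it is due to Dembin and Théret [DT]. General directions and heights in $d\geq 3$ were left open in [RT2].

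### 1.3 Results

For a seminorm $\sigma$ on $\mathbb R^d$ and $H\in[0,\infty]$, define
$$\Psi_\sigma(u)=\int_A\sigma(v-\nabla u),\qquad \Phi_\sigma(H)=\inf\{\Psi_\sigma(u):\ u:A\to\mathbb R\text{ Lipschitz},\ |u|\le H\}.$$
By Jensen's inequality,
$$\Phi_\sigma(\infty)=|A|\,m_\sigma,\qquad m_\sigma:=\min_{p\perp v}\sigma(v-p).$$

For $\beta>0$ and a random variable $X\in[0,\infty]$, write $\langle X\rangle_\beta=-\log\mathbb Ee^{-\beta X}$. For a unit vector $w$ and a unit $k$-cube $P$ normal to $w$, put
$$\sigma_\beta(w)=\lim_{n\to\infty}n^{-k}\big\langle\phi(nP,\sqrt n)\big\rangle_\beta. \tag{1}$$
Lemma 3 shows that this limit exists and defines a seminorm.

**Theorem A (law of large numbers).**

(a) *Suppose that $\log h_n=o(n^k)$ and that one of the following holds:*

* (T1) *$\mathbb Et^\alpha<\infty$ for some $\alpha>0$;*
* (T2) *$t<\infty$ a.s. and $\liminf h_n/\log n>0$;*
* (T3) *$h_n/\log n\to\infty$.*

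*Then $\phi_n/n^k-\Phi_\nu(h_n/n)\to0$ almost surely.*

(b) *If $n^{-k}\log h_n\to\kappa\in(0,\infty)$, then almost surely*
$$\frac{\phi_n}{n^k}\to\Lambda(\kappa):=\sup_{\beta>0}\frac{|A|\,m_{\sigma_\beta}-\kappa}{\beta}.$$

(c) *If $n^{-k}\log h_n\to\infty$, then $\phi_n/n^k\to t_{\min}|A|/\|v\|_\infty$ almost surely.*

*Under* (T1), *all these limits also hold in $L^q$ for every $q<\infty$.*

**Theorem B (the conjecture).**

(a) *The equality $\Phi_\nu(H)=\Phi^{\rm flat}(H)$ holds in each of these cases: $d=2$; $H=0$; $\nu(v)=m_\nu$; $\frac d2\operatorname{diam}A\le H\le\infty$.*

(b) *If $d\ge3$ and $\nu(v)>m_\nu$, there is a unit cube $A$ normal to $v$ such that $\Phi_\nu(H)<\Phi^{\rm flat}(H)$ for all small $H>0$.*

(c) *For $d\ge3$, the conjectured formula holds for all directions, hyperrectangles and $H$ if and only if $\nu$ is a multiple of the Euclidean norm. In particular it fails for $t\equiv1$.*

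**Theorem C (lower tail).** *Suppose that $\log h_n=o(n^k)$ and $h_n/n\to H\in[0,\infty]$. Put*
$$I_H(\lambda)=\sup_{\beta>0}\big(\Phi_{\sigma_\beta}(H)-\beta\lambda\big),\qquad \lambda_0=\inf\{\lambda:I_H(\lambda)<\infty\}.$$
*Then $-n^{-k}\log\mathbb P(\phi_n\le\lambda n^k)\to I_H(\lambda)$ for every $\lambda\ne\lambda_0$. Moreover, $I_H(\lambda)>0$ if and only if $\lambda<\Phi_\nu(H)$.*

**Proposition D (optimality).** *If* (T1) *fails, there is a sequence $h_n\to\infty$ with $h_n=O(\log n)$ such that $\phi_n/n^k\to\infty$ in probability along a subsequence. If $\liminf h_n/\log n=0$, the same divergence occurs for some law on $[0,\infty)$.*

For $d=2$, Theorems A(a) and B(a) contain the main theorem of [RT1], including its $\liminf$ and $\limsup$ statements. They weaken its moment assumptions to (T1) and remove the centring condition.

To my knowledge, the following are new: tilted cylinders with $h_n\gg n$ in $d\ge3$; the optimal tail conditions; the limit at exponential heights, even for $d=2$; the resolution of the conjecture; and the lower-tail rate for general heights and laws.

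### 1.4 Method and credit

The main estimate is Proposition 6. It bounds the lower tail at the sharp rate and loses only a factor $h$, for every height $h$. To prove it, we locate a window of height $O(n)$ that carries the cost of a whole cut. Working with $\langle\cdot\rangle_\beta$ in place of the mean removes moment assumptions from this step.

Several ideas are borrowed. The compactness, covering and surgery scheme comes from [CT2]. Lemma 4 is a variant of Zhang's bound on the size of cuts [Z]. The seminorm $\sigma_\beta$ is a zero-temperature version of Wouts's averaged surface tension [W]. Gluing small cylinders is as in [RT1], and going around clusters of large capacities is as in [RT4].

## 2. Preliminaries

We use the following published results.

**(F1)** [RT4, Theorem 2.4]. For a unit $k$-cube $P$ with unit normal $w$, we have $n^{-k}\phi(nP,\sqrt n)\to\nu(w)<\infty$ a.s. Here $\nu=\lim_{s\to\infty}\nu_s$, where $\nu_s$ is the flow constant of $t\wedge s$. Also, $\nu(w)>0$ if and only if $\mathbb P(t>0)>p_c$.

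**(F2)** [RT2, Theorem 3.13]. If $\mathbb Et<\infty$ and $\mathbb P(t>0)>p_c$, then for each $\varepsilon>0$ there are $c,C>0$ such that $\mathbb P(\phi(nP,\sqrt n)\le(\nu(w)-\varepsilon)n^k)\le Ce^{-cn^k}$.

**(F3)** [G, §6.3 and §7.4]. In subcritical bond percolation, the size of the cluster of a vertex has an exponential tail. In supercritical percolation, the following holds with probability tending to $1$ as $L\to\infty$: the open subgraph of $[-5L,5L]^d$ has exactly one component of $\ell^\infty$-diameter at least $L$, and $[-2L,2L]^d$ contains an open path of diameter at least $L$.

**(F4)** Cramér's theorem. For i.i.d. $X_i\in[0,\infty]$ with $\mathbb P(X_1<\infty)>0$ and real $x$,
$$-N^{-1}\log\mathbb P(X_1+\dots+X_N\le Nx)\to\sup_{\beta>0}\big(\langle X_1\rangle_\beta-\beta x\big).$$
Infinite values reduce to the usual statement by conditioning on finiteness.

We also use the inequalities of Harris and McDiarmid, Sion's minimax theorem, and standard facts on sets of finite perimeter [AFP, Chapter 3].

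The function $\beta\mapsto\langle X\rangle_\beta$ is nonnegative, nondecreasing and concave, so $\langle X\rangle_\beta/\beta$ is nonincreasing. If $X$ and $Y$ are increasing functions of the capacities, Harris's inequality gives
$$\langle X+Y\rangle_\beta\le\langle X\rangle_\beta+\langle Y\rangle_\beta. \tag{2}$$
Put $b=\langle t\rangle_\beta$, which is finite.

**Conventions.** All estimates below hold uniformly over translates of the cylinder by vectors of $\mathbb R^d$, since the proofs never use its position relative to the lattice. We therefore write them as if $A\subset v^\perp$, with $0$ in its relative interior. We identify $x+sv$ with $(x,s)\in v^\perp\times\mathbb R$. Constants $C_d$ depend only on $d$, and constants $c,C$ do not depend on $n$ or $h$.

A continuous function on $A$ is *piecewise affine* if it is affine on each piece of a finite subdivision of $A$ into convex bodies. For $H>0$, let $\mathcal U_H$ be the convex set of piecewise affine $u$ with $\|u\|_\infty<H$. Put $\mathcal U_0=\{0\}$.

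**Lemma 1.** *The function $\Phi_\sigma$ is nonincreasing and continuous on $[0,\infty]$, and $\Phi_\sigma(H)=\inf_{\mathcal U_H}\Psi_\sigma$.*

*Proof.* The function $\Phi_\sigma$ is nonincreasing and convex, hence continuous on $(0,\infty)$. It equals $|A|m_\sigma$ for large $H$. If $|u|\le H$, then $\Psi_\sigma(u)\ge\sigma(|A|v-\int_A\nabla u)$ by Jensen's inequality, and $|\int_A\nabla u|\le CH$ by the divergence theorem. This gives continuity at $0$.

For the last claim, multiply $u$ by a factor slightly less than $1$, extend it, mollify, and interpolate on a fine triangulation. This approximates $\nabla u$ in $L^1$. ∎

## 3. Gluing, and the seminorms $\sigma_\beta$

An *$(R,r)$-tile* is a cylinder $\Theta=\operatorname{cyl}(P,r)$, where $P$ is a $k$-cube of side $R$ and $2d\le r\le R$. Write $\phi(\Theta)=\phi(P,r)$.

Let $u$ be piecewise affine. Its graph $\Sigma$ has faces $\Sigma_j$, with areas $a_j$ and upward unit normals $w_j$. For any positively homogeneous $\sigma$ we have $\Psi_\sigma(u)=\sum_ja_j\sigma(w_j)$.

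**Lemma 2 (gluing).** *For each $j$, fix an $(R,r)$-tile $\Theta_j$ with normal $w_j$. There is a constant $C_0$ such that, for large $n$ and all $h\ge n\|u\|_\infty+C_0$, one can find deterministically*

* *disjoint integer translates of the tiles, at most $a_jn^k/R^k$ of type $j$, and*
* *a vertex set $W$ with $|W|\le C_d\frac rR\sum_ja_jn^k+O(n^{k-1})$,*

*such that every crossing of $\operatorname{cyl}(nA,h)$ visits $W$ or contains a crossing of one of these tiles.*

*Proof.* In the hyperplane of $n\Sigma_j$, lay a grid of $k$-cubes of side $R+4d$, parallel to the base of $\Theta_j$. Keep the cells that lie in $n\Sigma_j$ at distance at least $\rho$ from its relative boundary. For each kept cell, take an integer translate of $\Theta_j$ whose centre is within $d/2$ of the centre of the cell.

Choose the constant $\rho$ so large that the $2$-neighbourhood of each tile projects along $v$ into the interior of the projection of its face. The tiles are then at mutual distance more than $1$. Points within distance $1$ of the top face of a tile lie above $n\Sigma$, and points within distance $1$ of its bottom face lie below $n\Sigma$.

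Let $W$ consist of the vertices within distance $2$ of the lateral boundary of a tile, or of the part of $n\Sigma$ not covered by tiles. Each kept cell contributes at most $C_drR^{k-1}$ vertices. The rest of $n\Sigma$ lies within bounded distance of the boundaries of the faces, and contributes $O(n^{k-1})$.

Take a crossing that avoids $W$. If $C_0$ is large, it starts below $n\Sigma$ and ends above it, in both cases outside the tiles. None of its vertices outside the tiles lies on $n\Sigma$. So it has a vertex $x$ below $n\Sigma$ and a later vertex $y$ above $n\Sigma$, both outside the tiles, with all intermediate vertices in tiles.

Suppose that $x$ and $y$ are consecutive. Their edge meets $n\Sigma$ at some point. Since $x\notin W$, this point lies in a tile, at distance more than $1$ from the boundary of that tile. Then $x$ lies in the tile, a contradiction.

So there are intermediate vertices, and they all lie in one tile. The path avoids $W$, so it cannot enter or leave this tile laterally. It therefore enters through the bottom face and leaves through the top face. ∎

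The edges incident to $W$, together with minimal cuts of the tiles, form a cut. Hence, if $h_n-n\|u\|_\infty\to\infty$, inequality (2) gives
$$\limsup_n n^{-k}\langle\phi(nA,h_n)\rangle_\beta\le\sum_ja_j\Big(R^{-k}\langle\phi(\Theta_j)\rangle_\beta+C_d\,b\,\frac rR\Big). \tag{3}$$

**Lemma 3.** *The limit (1) exists and does not depend on $P$. Its homogeneous extension is a seminorm, and is concave in $\beta$. Every $(R,r)$-tile $\Theta$ with normal $w$ satisfies*
$$\langle\phi(\Theta)\rangle_\beta\ge\big(\sigma_\beta(w)-C_d\,b\,r/R\big)R^k. \tag{4}$$
*Moreover $\sigma_\beta\le\beta\nu$, and for each $\varepsilon>0$ we have $\sigma_\beta\ge(1-\varepsilon)\beta\nu$ for all small $\beta$.*

*Proof.* Apply (3) with $A=P$, $u=0$ and $h_n=\sqrt n$. This gives (4) with the $\limsup$ in (1) in place of $\sigma_\beta(w)$. Now take $\Theta=\operatorname{cyl}(RP',\sqrt R)$, for any unit cube $P'$ normal to $w$, and let $R\to\infty$. The $\limsup$ for $P$ is at most the $\liminf$ for $P'$, which proves existence and independence of $P$.

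The limit is even in $w$ and concave in $\beta$. Cutting all edges incident to the top gives $\sigma_\beta(w)\le C_db|w|$.

We next show that $\sigma_\beta(y_1+y_2)\le\sigma_\beta(y_1)+\sigma_\beta(y_2)$ when $y_1\cdot y_2>0$. Normalise so that $w=y_1+y_2$ is a unit vector. Then $y_i=\theta_i(w-p_i)$, where
$$\theta_i>0,\qquad \theta_1+\theta_2=1,\qquad p_i\perp w,\qquad \theta_1p_1+\theta_2p_2=0.$$
On a unit cube $P\perp w$, take a sawtooth function $u$ whose gradient alternates between $p_1$ and $p_2$ on parallel strips of relative widths $\theta_1,\theta_2$. Fix $\varepsilon\in(0,1)$. For a small period we have $\|u\|_\infty<\varepsilon$. Use (4) for the tile $\operatorname{cyl}(nP,\varepsilon n)$, and then (3) with $r=\sqrt R$ and $R\to\infty$:
$$\sigma_\beta(w)-C_db\varepsilon\le\limsup_n n^{-k}\langle\phi(nP,\varepsilon n)\rangle_\beta\le\int_P\sigma_\beta(w-\nabla u).$$
As the period tends to $0$, the integral tends to $\sigma_\beta(y_1)+\sigma_\beta(y_2)$. Let $\varepsilon\to0$.

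Thus $\sigma_\beta$ is locally convex on $\mathbb R^d\setminus\{0\}$, and so convex on every segment avoiding $0$. It is also continuous at $0$, so it is convex on $\mathbb R^d$.

Since $\langle X\rangle_\beta\le\beta x-\log\mathbb P(X\le x)$, (F1) gives $\sigma_\beta\le\beta\nu$. If $\nu=0$ we are done. Otherwise, (F2) applied to $t\wedge s$ gives $\sigma_\beta(w)\ge\min\{\beta(\nu_s(w)-\varepsilon),c\}$, with $c>0$ independent of $\beta$. Hence $\sigma_\beta/\beta\to\nu$ pointwise as $\beta\to0$. Pointwise convergence of seminorms is uniform on the sphere, and $\nu$ is positive there. This proves the last claim. ∎

## 4. Cheap cuts are unlikely

For $f:\mathbb Z^d\to\{0,1\}$, let $\partial f$ be the set of edges whose endpoints have different values. Let $S_f$ be the union of the unit cubes centred at the points where $f=1$. The *plaquette* of an edge is the common closed face of the cubes centred at its endpoints.

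### 4.1 Cuts with few edges

Fix $\theta\in(0,1)$. Let $A'$ be the relative interior of $\theta A$, and put $U=nA'\times\mathbb R$.

**Lemma 4.** *Assume $\mathbb P(t>0)>p_c$, and let $\lambda,M\ge0$. There is $K$ such that the following holds for large $n$ and all $h\ge2$, outside an event of probability at most $he^{-Mn^k}$. If $\phi(nA,h)\le\lambda n^k$, there is $f$ such that:*

1. *within $U$, the set $S_f$ contains everything above height $h+K$ and nothing below height $-h-K$;*
2. *at most $Kn^k$ edges of $\partial f$ have plaquettes meeting $U$, and their total capacity is at most $\lambda n^k$.*

*Proof.* **Good sites.** Call an edge open if its capacity is positive. For a site $z\in\mathbb Z^d$, define the block $\Delta_z=Lz+[0,L)^d$ and the box $D_z=Lz+[-5L,5L]^d$. Distances and diameters in this proof are in $\ell^\infty$, and sites at distance $1$ are called adjacent.

Call $z$ *good* if the event in (F3), translated by $Lz$, occurs and no edge of $D_z$ has capacity in $(0,\eta)$. Otherwise call $z$ *bad*. Taking $L$ large and then $\eta$ small makes $\pi=\mathbb P(z\text{ is bad})$ as small as we wish.

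Put $c_0=5^{-2d}/2$. Distinct sites that are congruent modulo $11$ have disjoint boxes. So a given set of $m$ sites contains at least $c_0m$ bad sites with probability at most $2^m\pi^{c_0m/11^d}$. At most $C_d^m$ connected sets of $m$ sites contain a given site. Fix $L$ and $\eta$ so that the product of these two bounds is at most $e^{-m}$.

Let $K_1=20dL$. There are at most $Cn^kh$ blocks within distance $K_1$ of $\operatorname{cyl}(nA,h)$. So, for $K_2$ large, the following holds outside an event of probability $he^{-Mn^k}$:

(∗) Every connected set of $m\ge K_2n^k$ sites, one of whose blocks is within distance $K_1$ of the cylinder, contains fewer than $c_0m$ bad sites.

Assume (∗) and $\phi(nA,h)\le\lambda n^k$.

**Removing small clusters.** Take a cut of minimal capacity. In the cylinder, let $f_0$ be the indicator of the vertices that remain connected to the top after the cut is removed. Extend $f_0$ to $nA\times\mathbb R$ by $1$ above the cylinder and $0$ below it. Within $nA\times\mathbb R$, the set $\partial f_0$ is contained in the cut.

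Consider only sites with $D_z\subset nA\times\mathbb R$. For large $n$, these include all sites within distance $2$ of a site whose block is within distance $1$ of $U$. Call $z$ *clean* if it is good and $D_z$ contains no open edge of $\partial f_0$. Otherwise call it *dirty*. At most $11^d\lambda n^k/\eta$ sites are both good and dirty.

For clean $z$, the function $f_0$ has a constant value $\ell(z)$ on the large open component of $D_z$. Adjacent clean sites have the same value, because their large components share a path.

Consider the open clusters of $\mathbb Z^d$ that have diameter less than $L$ and meet only blocks of clean sites. The sites concerned by one such cluster are pairwise adjacent. On each such cluster, replace $f_0$ by their common value $\ell$, and call the result $f_1$. Every open edge of $\partial f_1$ belongs to $\partial f_0$. Also, $f_1=1$ above height $h+K_1/2$ and $f_1=0$ below height $-h-K_1/2$.

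Suppose that $x\in\Delta_z$ and that all sites within distance $1$ of $z$ are clean. If the cluster of $x$ has diameter less than $L$, it was given the value $\ell(z)$. Otherwise $x$ belongs to the large component of $D_z$. In both cases $f_1(x)=\ell(z)$. Consequently:

(∗∗) If an edge of $\partial f_1$ has its plaquette meeting $U$ and an endpoint in $\Delta_z$, then there is a dirty site within distance $2$ of $z$.

**Keeping one component.** Finitely many plaquettes of $\partial f_1$ meet $U$. Let $\Gamma_1,\Gamma_2,\dots$ be the connected components of their union. In $U$, the distributional gradient of $1_{S_{f_1}}$ is a sum of vector measures $\mu_i$ carried by the $\Gamma_i$.

The $\Gamma_i$ are disjoint compact sets, so near any point $\mu_i$ is either zero or the whole gradient. Hence $\mu_i$ is curl-free. Since $U$ is convex, $\mu_i=Dg_i$ for some function $g_i$. This function is constant on the intersection of $U$ with each open unit cube centred at a vertex, and on each of the two ends of $U$.

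The sum of the $g_i$ differs by $1$ between the two ends, so some $g_i$ takes different values on them. Put $f=1$ at the vertices whose cubes meet $U$ and carry a value of this $g_i$ different from its value on the lower end. Put $f=0$ elsewhere.

Then property 1 holds, and the plaquettes of $\partial f$ that meet $U$ belong to $\Gamma_i$. The open edges among these belong to the original cut, which gives the capacity bound.

**Counting.** Let $\mathcal A$ be the set of sites whose blocks contain an endpoint of an edge with plaquette in $\Gamma_i$. This set is connected, and so is its $2$-neighbourhood. The size $m$ of that neighbourhood lies between $|\mathcal A|$ and $5^d|\mathcal A|$. By (∗∗), it contains at least $5^{-d}|\mathcal A|\ge2c_0m$ dirty sites.

By (∗), either $m<K_2n^k$ or $c_0m\le11^d\lambda n^k/\eta$. Since $\Gamma_i$ has at most $2dL^dm$ plaquettes, property 2 follows. ∎

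### 4.2 Almost flat cuts in a cube

Let $Q$ be a closed $d$-cube of side $R$ with a face normal to the unit vector $w$. Let $Q^+$ be its upper half in direction $w$. Define $Y(Q,\delta)$ as the least capacity of the edges of $\partial f$ contained in $Q$, over all $f$ with
$$\operatorname{vol}\big((S_f\cap Q)\,\triangle\,Q^+\big)\le\delta^2R^d.$$
This variable depends only on the capacities in $Q$.

**Lemma 5.** *For $\beta,\varepsilon>0$ there are $\delta,R_0>0$ such that $\langle Y(Q,\delta)\rangle_\beta\ge(\sigma_\beta(w)-\varepsilon)R^k$ for every such cube with $R\ge R_0$.*

*Proof.* Take $\delta<1/8$ and $R$ large. Let $P$ be the middle section of $Q$ normal to $w$, shrunk concentrically to side $R-2d$. Consider the tiles $\Theta_r=\operatorname{cyl}(P,r)$ for integers $r\in[\delta R,2\delta R]$.

Given an admissible $f$, let $W_r$ consist of the top vertices of $\Theta_r$ where $f=0$ and the bottom vertices where $f=1$. Each such vertex contributes a whole unit cube to the symmetric difference, and belongs to at most two of the sets $W_r$. So $|W_r|\le4\delta R^k$ for some $r$. Every crossing of $\Theta_r$ that avoids $W_r$ uses an edge of $\partial f$.

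Consider deterministic pairs $(r,W)$, where $W$ is a set of at most $4\delta R^k$ top or bottom vertices of $\Theta_r$. There are at most $\exp(C_d\delta\log(1/\delta)R^k)$ such pairs. Let $Y_{r,W}$ be the least capacity of an edge set meeting every crossing of $\Theta_r$ that avoids $W$. We have shown that $Y(Q,\delta)\ge\min Y_{r,W}$.

Adding the edges incident to $W$ to such an edge set gives a cut of $\Theta_r$. By (2) and (4),
$$\langle Y_{r,W}\rangle_\beta\ge\langle\phi(\Theta_r)\rangle_\beta-2d\,b|W|\ge(\sigma_\beta(w)-C_db\delta)R^k.$$
Now use $\mathbb Ee^{-\beta Y(Q,\delta)}\le\sum_{r,W}\mathbb Ee^{-\beta Y_{r,W}}$ and take $\delta$ small. ∎

### 4.3 The main estimate

**Proposition 6.** *Let $H\in(0,\infty]$, $\lambda\ge0$ and $\beta,\varepsilon>0$. For large $n$ and all finite $h\in[2,Hn]$,*
$$\mathbb P\big(\phi(nA,h)\le\lambda n^k\big)\le h\exp\Big(-\big(\Phi_{\sigma_\beta}(H)-\beta\lambda-\varepsilon\big)n^k\Big).$$

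*Proof.* Write $\sigma=\sigma_\beta$ and $\Phi=\Phi_\sigma(H)$. If $\nu=0$, then $\sigma=0$ and the bound is trivial. So assume $\mathbb P(t>0)>p_c$.

Apply Lemma 4 with $M=\Phi+1$ and with $\theta$ close to $1$. The choice of $\theta$ below does not depend on $K$. Given the function $f$ of that lemma, put $S=n^{-1}(S_f\cap U)$. This set has perimeter at most $K$ in $A'\times\mathbb R$.

For a set $E$ of finite perimeter in an open set $\Omega$, let $\partial^*E$ be its reduced boundary and $n_E$ its inner normal. Thus $D1_E=n_E\,\mathcal H^k|_{\partial^*E}$. Write
$$\mathcal P_\sigma(E)=\int_{\partial^*E\cap\Omega}\sigma(n_E)\,d\mathcal H^k .$$

**Step 1: windows.** We construct at most $Ch$ deterministic *windows* $\Omega=A'\times J$, with $J$ a bounded open interval. Each window comes with an $L^1$-compact class $\mathcal S_\Omega$ of subsets of perimeter at most $K$ in $\Omega$. They have these properties:

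* up to translation, the pairs $(\Omega,\mathcal S_\Omega)$ come from a finite list independent of $n$ and $h$;
* $S\cap\Omega\in\mathcal S_\Omega$ for some window $\Omega$;
* $\mathcal P_\sigma(E)\ge\Phi-\varepsilon$ for every $E\in\mathcal S_\Omega$.

In both cases below, the class is defined by the perimeter bound and by conditions closed in $L^1$. It is therefore compact by the compactness theorem in $BV$.

*Case $H<\infty$.* Take $H'>H$ and the single window $A'\times(-H'-1,H'+1)$. Its class consists of the sets of perimeter at most $K$ that are full above height $H'$ and empty below $-H'$. It contains $S\cap\Omega$ for large $n$.

For $E$ in the class, put $u(x)=H'-\int_{-H'}^{H'}1_E(x,s)\,ds$, so that $|u|\le H'$. Testing against functions of $x$ shows that the image of $D1_E$ under projection to $A'$ is $v\,dx-Du$. Let $\tilde u$ be the convolution of $u$ with a mollifier of small support. Jensen's inequality, followed by rescaling, gives
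$$\mathcal P_\sigma(E)\ge\int_{\theta^2A}\sigma(v-\nabla\tilde u)\ge\theta^{2k}\Phi_\sigma(H'/\theta^2).$$
By Lemma 1, this is at least $\Phi-\varepsilon$ when $\theta$ is close to $1$ and $H'$ is close to $H$.

*Case $H=\infty$.* Choose $\theta$ and $\gamma\in(0,1/2)$ with $\theta^k(1-2\gamma)\Phi\ge\Phi-\varepsilon$. For $j\in\mathbb Z$, call the slab $A'\times(j,j+1)$ *low* if $S$ has density at most $\gamma$ in it, *high* if the density is at least $1-\gamma$, and *mixed* otherwise.

By the relative isoperimetric inequality, $S$ has perimeter at least $c(A',\gamma)>0$ in each mixed slab. So there are at most $K/c$ mixed slabs. All slabs below $-(h+K)/n$ are low, and all slabs above $(h+K)/n$ are high. Take the lowest high slab and the highest low slab below it. All slabs between these two are mixed.

Accordingly, take as windows the sets $A'\times(j,j+m)$ with integers $2\le m\le K/c+2$ and $|j|\le(h+K)/n+2$. The class of such a window consists of the sets of perimeter at most $K$ for which its first slab is low and its last slab is high. The first two properties hold.

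For the third, let $\chi(s)=\min\{1,s-j,j+m-s\}$. By homogeneity and evenness, $\sigma(w)\ge m_\sigma|w\cdot v|$ for all $w$. Hence
$$\mathcal P_\sigma(E)\ge m_\sigma\int_\Omega\chi\;v\cdot dD1_E=-m_\sigma\int_E\chi'\ge m_\sigma(1-2\gamma)|A'|\ge\Phi-\varepsilon.$$

**Step 2: covering.** Take $\delta$ from Lemma 5 with accuracy $\varepsilon'=\varepsilon/(2K)$. Let $E\in\mathcal S_\Omega$ and $x\in\partial^*E\cap\Omega$. By De Giorgi's blow-up theorem, every sufficiently small closed cube $Q\subset\Omega$ centred at $x$, of side $r$ and with a face normal to $w=n_E(x)$, satisfies
$$\mathcal H^k(\partial^*E\cap Q)\ge r^k/2,\qquad\int_{\partial^*E\cap Q}\sigma(n_E)\,d\mathcal H^k\le(\sigma(w)+\varepsilon')r^k,$$
and
$$\operatorname{vol}\big((E\cap Q)\triangle Q^+\big)<\delta^2r^d. \tag{5}$$

The Vitali theorem for Hausdorff measure [Fa, Theorem 1.10] gives a disjoint sequence of such cubes $Q_i$ that either has $\sum r_i^k=\infty$ or covers $\mathcal H^k$-almost all of $\partial^*E\cap\Omega$. The first inequality above excludes the former case. So a finite subfamily satisfies
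$$\sum_ir_i^k\le2K,\qquad\sum_i\sigma(w_i)r_i^k\ge\mathcal P_\sigma(E)-2\varepsilon\ge\Phi-3\varepsilon. \tag{6}$$

For a fixed finite family of cubes, condition (5) is open in $E$ for the $L^1$ topology. By compactness, there are finitely many families satisfying (6) such that each $E\in\mathcal S_\Omega$ satisfies (5) for all cubes of one of them. For translated windows we use translated families. This gives at most $Ch$ deterministic families in total, with side lengths from a fixed finite set.

**Step 3: union bound.** Suppose that $\phi(nA,h)\le\lambda n^k$ and that the exceptional event of Lemma 4 does not occur. Then $S$ satisfies (5) for all cubes of one of the families. The cubes $nQ_i$ are disjoint and lie in $U$, so $\sum_iY(nQ_i,\delta)\le\lambda n^k$.

For a fixed family these variables are independent. By Markov's inequality, Lemma 5 and (6), the event has probability at most
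$$e^{\beta\lambda n^k}\prod_ie^{-(\sigma(w_i)-\varepsilon')r_i^kn^k}\le e^{-(\Phi-\beta\lambda-4\varepsilon)n^k}.$$
Sum over the families and add $he^{-Mn^k}$. For large $n$ this proves the proposition with $5\varepsilon$ in place of $\varepsilon$. ∎

## 5. Constructing cuts

In this section $\Theta_j=\operatorname{cyl}(RP_j,\sqrt R)$, where $P_j$ is a unit cube normal to $w_j$ and $R$ is a large integer.

### 5.1 Unusually cheap cuts

**Proposition 7.** *Let $H\in[0,\infty]$, suppose that $I:=I_H(\lambda)<\infty$, and let $\varepsilon>0$. There are $u\in\mathcal U_H$ and $C_0$ such that, for large $n$ and all $h\ge n\|u\|_\infty+C_0$,*
$$\mathbb P\big(\phi(nA,h)\le(\lambda+\varepsilon)n^k\big)\ge e^{-(I+\varepsilon)n^k}.$$

*Proof.* Necessarily $\lambda\ge0$ and $I\ge0$. Assume $\varepsilon<1$, and put $\beta_1=\varepsilon/(1+\lambda)$ and $\beta_2=(I+2\varepsilon)/\varepsilon$.

The function $\Psi_{\sigma_\beta}(u)-\beta\lambda$ is convex in $u$, concave in $\beta$, and continuous in each. Apply Sion's minimax theorem on $\mathcal U_H\times[\beta_1,\beta_2]$, whose second factor is compact. With Lemma 1, it gives $u\in\mathcal U_H$ such that
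$$\Psi_{\sigma_\beta}(u)\le I+\beta\lambda+\varepsilon\qquad\text{for all }\beta\in[\beta_1,\beta_2].$$

The concave functions $\beta\mapsto R^{-k}\langle\phi(\Theta_j)\rangle_\beta$ converge to $\sigma_\beta(w_j)$, uniformly on $[\beta_1,\beta_2]$. So for every large $R$ there are positive integers $m,m_j$ with $m_j/m\ge a_j/R^k$ such that
$$\psi(\beta):=\sum_j\frac{m_j}m\langle\phi(\Theta_j)\rangle_\beta\le I+\beta\lambda+2\varepsilon\qquad\text{on }[\beta_1,\beta_2].$$
For $\beta<\beta_1$ we have $\psi(\beta)\le\psi(\beta_1)\le I+3\varepsilon$. For $\beta>\beta_2$ we have $\psi(\beta)\le\beta\psi(\beta_2)/\beta_2\le\beta(\lambda+\varepsilon)$. Therefore
$$\sup_{\beta>0}\big(\psi(\beta)-\beta(\lambda+\varepsilon)\big)\le I+3\varepsilon.$$

Let $X$ be a sum of independent variables, $m_j$ of them distributed as $\phi(\Theta_j)$. Then $\langle X\rangle_\beta=m\psi(\beta)$. The sum of the tile flows in Lemma 2 is stochastically dominated by a sum of $\lceil n^k/m\rceil$ independent copies of $X$. By (F4), for large $n$ it is at most $(\lambda+2\varepsilon)n^k$ with probability at least $e^{-(I+4\varepsilon)n^k}$.

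Fix $s<\infty$ with $\mathbb P(t\le s)>0$, and consider the event that all edges incident to $W$ have capacity at most $s$. If $R$ is large enough, this event has probability at least $e^{-\varepsilon n^k}$, and on it these edges have total capacity at most $\varepsilon n^k$.

Both events are decreasing. Harris's inequality gives the claim with $5\varepsilon$ in place of $\varepsilon$. ∎

### 5.2 Typical cuts

**Proposition 8.** *Assume* (T1), (T2) *or* (T3). *Let $u$ be piecewise affine, and let $\mathcal N$ be a set of integers along which $h_n-n\|u\|_\infty\to\infty$. Then, for every $\varepsilon>0$,*
$$\sum_{n\in\mathcal N}\mathbb P\big(\phi_n>(\Psi_\nu(u)+\varepsilon)n^k\big)<\infty.$$

*Proof.* Take $s<\infty$ with $\mathbb P(t>s)<p_c$. Call an edge *heavy* if its capacity exceeds $s$, and *light* otherwise. Let $\mathcal C(x)$ be the vertex set of the heavy cluster of $x$. Let $\Xi_n$ be the least capacity of an edge set meeting every crossing of $\operatorname{cyl}(nA,h_n)$ that uses only heavy edges.

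**Step 1: heavy crossings.** We show that, for $s$ large enough,
$$\sum_n\mathbb P(\Xi_n>\varepsilon n^k)<\infty. \tag{7}$$
The bottom $B_n$ has $O(n^k)$ vertices, and every crossing has at least $h_n$ edges.

Under (T3), (F3) gives $\mathbb P(\Xi_n>0)\le Cn^ke^{-ch_n}$, which is summable. Under (T2), counting self-avoiding paths gives $\mathbb P(\Xi_n>0)\le Cn^k(2d\,\mathbb P(t>s))^{\lfloor h_n\rfloor}$, which is summable for large $s$.

Under (T1), fix an integer $l>4/\alpha$. For a path $\gamma$, let $t_\gamma$ be the least capacity of its edges. Put
$$Z_x=\sum_\gamma t_\gamma1_{\{t_\gamma>s\}},$$
where the sum runs over self-avoiding paths of $l$ edges starting at $x$. Cutting each heavy such path at its weakest edge gives $\Xi_n\le\sum_{x\in B_n}Z_x$ once $h_n\ge l$.

Since $\mathbb P(t_\gamma>y)\le Cy^{-\alpha l}$, the variable $Z_x$ has a finite fourth moment, and $\mathbb EZ_x\to0$ as $s\to\infty$. Choose $s$ so that the sum has mean at most $\varepsilon n^k/2$. The $Z_x$ have a finite range of dependence, so the fourth central moment of the sum is $O(n^{2k})$. Thus $\mathbb P(\Xi_n>\varepsilon n^k)=O(n^{-2k})$, which proves (7).

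**Step 2: the cut.** Apply Lemma 2, and put $\varepsilon'=\varepsilon/\sum_ja_j$. Say that a tile of type $j$ *fails* if its flow exceeds $(\nu(w_j)+\varepsilon')R^k$. By (F1), the largest failure probability $\pi_R$ tends to $0$ as $R\to\infty$.

Let $W'$ be the union of $W$ and the tops of the failing tiles. A crossing that visits $x$ either uses only heavy edges or uses a light edge incident to $\mathcal C(x)$. So the following edge sets together form a cut:

* minimal cuts of the tiles that do not fail;
* the light edges incident to $\mathcal C(x)$, for $x\in W'$;
* a set attaining $\Xi_n$.

Hence
$$\phi_n\le(\Psi_\nu(u)+\varepsilon)n^k+G+\Xi_n,\qquad G=2ds\sum_{x\in W'}|\mathcal C(x)|. \tag{8}$$
By (F3) and the Cauchy–Schwarz inequality, $\mathbb EG\le C(\pi_R^{1/2}+R^{-1/2})n^k+o(n^k)$, with $C$ independent of $R$. Fix $R$ so that $\mathbb EG\le\varepsilon n^k$ for large $n$.

**Step 3: concentration.** Let $m=\lceil\log^2n\rceil$, and define $G'$ like $G$ with $|\mathcal C(x)|\wedge m$ in place of $|\mathcal C(x)|$. The set $W'$ lies in a deterministic set of size $O(n^k)$. So $\mathbb P(G\ne G')\le Cn^ke^{-cm}$, which is summable.

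The variable $|\mathcal C(x)|\wedge m$ depends only on the edges within distance $m$ of $x$. Thus $G'$ depends on $O(n^km^d)$ capacities, and changing one of them changes $G'$ by $O(m^{d+1})$. McDiarmid's inequality gives
$$\mathbb P(G'>2\varepsilon n^k)\le\exp(-cn^k/m^{3d+2}),$$
which is also summable. Together with (7) and (8), this proves the claim with $4\varepsilon$ in place of $\varepsilon$. ∎

## 6. Proofs of the limit theorems

**Proof of Theorem A(a).** Fix $\varepsilon>0$. By Lemma 1, choose $0=H_0<H_1<\dots<H_m=\infty$ so that $\Phi_\nu$ varies by at most $\varepsilon$ on each $[H_i,H_{i+1}]$. It suffices to treat, for each $i$, the indices $n$ with $h_n/n\in[H_i,H_{i+1})$.

Choose $u\in\mathcal U_{H_i}$ with $\Psi_\nu(u)\le\Phi_\nu(H_i)+\varepsilon$. By Proposition 8 and the Borel–Cantelli lemma, almost surely $\phi_n/n^k\le\Phi_\nu(H_i)+2\varepsilon$ for all large such $n$.

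Conversely, let $0\le\lambda<\Phi_\nu(H_{i+1})$. By Lemma 3, $\Phi_{\sigma_\beta}(H_{i+1})>\beta\lambda$ for small $\beta$. Proposition 6 then gives $\mathbb P(\phi_n\le\lambda n^k)\le h_ne^{-cn^k}$, which is summable.

Thus $\limsup|\phi_n/n^k-\Phi_\nu(h_n/n)|\le3\varepsilon$ almost surely. ∎

**Proof of Theorem A(b).** The function $\Lambda$ is convex with values in $[0,\Phi_\nu(\infty)]$, so it is continuous on $(0,\infty)$. By definition, $\lambda\ge\Lambda(\kappa)$ if and only if $I_\infty(\lambda)\le\kappa$.

If $0\le\lambda<\Lambda(\kappa)$, some $\beta$ satisfies $\Phi_{\sigma_\beta}(\infty)-\beta\lambda>\kappa$. Then $\mathbb P(\phi_n\le\lambda n^k)$ is summable by Proposition 6.

If $\lambda>\Lambda(\kappa)$, choose $\kappa'<\kappa$ with $\lambda\ge\Lambda(\kappa')$, and take $0<\varepsilon<\kappa-\kappa'$. By Proposition 7 there is $H'<\infty$ such that every translate of $\operatorname{cyl}(nA,H'n)$ has flow at most $(\lambda+\varepsilon)n^k$ with probability at least $e^{-(\kappa'+\varepsilon)n^k}$.

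We can stack $ch_n/n$ disjoint such translates strictly between the bottom and top of $\operatorname{cyl}(nA,h_n)$. Their flows are independent, and each is at least $\phi_n$. Hence
$$\mathbb P\big(\phi_n>(\lambda+\varepsilon)n^k\big)\le\exp\big(-cn^{-1}h_ne^{-(\kappa'+\varepsilon)n^k}\big),$$
which is summable. ∎

**Proof of Theorem A(c).** By lattice symmetry, assume $v_d=\|v\|_\infty$. Each section $\{x_d=\text{const}\}$ of the infinite cylinder has area $N=|A|n^k/v_d$.

For $m\in\mathbb Z$, put $z_m=\lfloor mv/v_d\rfloor$, taken coordinatewise. Join $z_m$ to $z_{m+1}$ by at most one step parallel to each of $e_1,\dots,e_k$, followed by the step $e_d$. The resulting path stays within bounded distance of $\mathbb Rv$. It uses each direction at most once per level, so its translates by $\mathbb Z^k\times\{0\}$ are edge-disjoint. Of these translates, $(1-o(1))N$ stay in the infinite cylinder. Hence $\phi_n\ge(1-o(1))t_{\min}N$.

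For $|m|\le ch_n$, the edges of the cylinder between the levels $x_d=m$ and $x_d=m+1$ form a cut with $(1+o(1))N$ edges. These cuts are disjoint. Each has all its capacities at most $t_{\min}+\varepsilon$ with probability at least $e^{-C(\varepsilon)n^k}$. The probability that none does is at most $\exp(-ch_ne^{-C(\varepsilon)n^k})$, which is summable. ∎

**Convergence in $L^q$.** Assume (T1). Define $Z_x$ as in Proposition 8, with $s=0$ and $l>(q+1)/\alpha$. Then $\phi_n\le\sum_{x\in B_n}Z_x$ once $h_n\ge l$. So $\phi_n/n^k$ is eventually bounded in $L^{q+1}$, and almost sure convergence implies convergence in $L^q$. ∎

**Proof of Theorem C.** The case $\lambda<0$ is trivial. For $\lambda\geq0$, apply Proposition 6 with a height parameter decreasing to $H$, or equal to $\infty$ if $H=\infty$. Use Lemma 1 and optimise over $\beta$. This gives
$$\liminf_n-n^{-k}\log\mathbb P(\phi_n\le\lambda n^k)\ge I_H(\lambda),$$
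which settles $\lambda<\lambda_0$.

For $\lambda>\lambda_0$, apply Proposition 7 at $\lambda-\varepsilon$. The convex function $I_H$ is continuous on $(\lambda_0,\infty)$, so letting $\varepsilon\to0$ gives the matching bound. The positivity criterion follows from the last sentence of Lemma 3. ∎

**Proof of Proposition D.** Suppose that, along a subsequence,
$$h_n=o(n)\qquad\text{and}\qquad\mathbb P(t>n^d)^{h_n}=n^{-o(1)}. \tag{9}$$
The cylinder then has at least $cn^k$ disjoint straight crossings, parallel to an axis $e_i$ with $|v_i|=\|v\|_\infty$. Each has at most $Ch_n$ edges, so it has all its capacities above $n^d$ with probability $n^{-o(1)}$. By independence, $\mathbb P(\phi_n>n^d)\to1$ along the subsequence. It remains to arrange (9).

If (T1) fails, then $\mathbb P(t>n^d)\ge n^{-\varepsilon_n}$ along a subsequence, for some positive $\varepsilon_n\to0$. For large $n$, take $h_n=\min\{\varepsilon_n^{-1/2},\log n\}$ on this subsequence and $h_n=\log n$ elsewhere.

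If instead $\varepsilon_n:=h_n/\log n\to0$ along a subsequence, thin it so that $\sum\exp(-\varepsilon_n^{-1/2})\le1$. Give mass $\exp(-\varepsilon_n^{-1/2})$ to the value $2n^d$, and give the remaining mass to $1$.

In both cases (9) holds. ∎

## 7. The flat-cut conjecture

**Proof of Theorem B.** The quantity $\Phi^{\rm flat}(H)$ is the minimum of $\Psi_\nu(u)$ over affine $u$ with $|u|\le H$. Hence
$$|A|m_\nu\le\Phi_\nu(H)\le\Phi^{\rm flat}(H)\le|A|\nu(v).$$

(a) The cases $H=0$ and $\nu(v)=m_\nu$ are immediate. If $d=2$, replace $u$ by the affine function with the same endpoint values and use Jensen's inequality.

For the last case we may assume $\nu\ne0$. Convexity and lattice symmetry give $\nu(e_1)\|w\|_\infty\le\nu(w)\le\nu(e_1)\|w\|_1$. So a minimiser $p\perp v$ of $\nu(v-p)$ satisfies
$$|p|\le\sqrt d\,\|v-p\|_\infty\le\sqrt d\,\|v\|_1\le d.$$
This $p$ is admissible in $\Phi^{\rm flat}(H)$ as soon as $2H\ge d\operatorname{diam}A$.

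(b) The convex function $g(p)=\nu(v-p)$ on $v^\perp$ is not minimal at $0$. Write its subgradient of least norm at $0$ as $-\mu q$, with $\mu>0$ and $|q|=1$. Every subgradient $\xi$ at $0$ satisfies $\xi\cdot q\le-\mu$. Hence
$$g(p)\ge g(0)-\mu\,q\cdot p,\qquad g(sq)=g(0)-\mu s+o(s)\quad(s\downarrow0).$$

Choose orthonormal coordinates on $v^\perp$ in which $q=(1,\dots,1)/\sqrt k$, and let $A=[-\frac12,\frac12]^k$. In these coordinates the flat constraint reads $\sum|p_i|\le2H$. Therefore
$$\Phi^{\rm flat}(H)\ge g(0)-2H\mu/\sqrt k.$$

Let $A_\delta=\{x\in A:|q\cdot x|\le(1-\delta)\sqrt k/2\}$. Its complement in $A$ consists of two corners, of total volume $O(\delta^k)$. Since $k\ge2$, we can fix $\delta\in(0,1)$ with $|A_\delta|>1-\delta$. Let $u$ be the function $2H\,q\cdot x/((1-\delta)\sqrt k)$, truncated at $\pm H$. As $H\downarrow0$,
$$\Phi_\nu(H)\le\Psi_\nu(u)=g(0)-\frac{2H\mu}{\sqrt k}\cdot\frac{|A_\delta|}{1-\delta}+o(H).$$
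For small $H>0$ this is strictly less than $\Phi^{\rm flat}(H)$.

(c) By (a) and (b), the formula always holds if and only if $\nu(v)=\min_{p\perp v}\nu(v-p)$ for every unit vector $v$. Multiples of the Euclidean norm have this property.

Conversely, the property gives $\nu(w)\ge(v\cdot w)\,\nu(v)$ for all unit vectors $v,w$. Divide an arc of length $\omega$ from $v$ to $w$ into $m$ equal parts. Then $\nu(w)\ge\cos^m(\omega/m)\,\nu(v)$ for large $m$, and the right side tends to $\nu(v)$. So $\nu$ is constant on the sphere.

Finally, for $t\equiv1$ we have $\nu=\|\cdot\|_1$ [RT2, Lemma 4.1], which is not Euclidean. ∎

**An explicit counterexample.** Let $d=3$, and let $t$ have any law supported in $[1,1.02]$. Then $\|w\|_1\le\nu(w)\le1.02\|w\|_1$. Take the orthonormal basis
$$v=\tfrac13(1,2,2),\qquad f_1=\tfrac13(2,1,-2),\qquad f_2=\tfrac13(2,-2,1).$$
Let $A=\{xf_1+yf_2:|x|,|y|\le\frac12\}$ and $h_n=n/8$.

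An admissible flat slope $p=p_1f_1+p_2f_2$ has $|p_1|+|p_2|\le\frac14$. So
$$\nu(v-p)\ge(1,1,1)\cdot(v-p)=\tfrac53-\tfrac{p_1+p_2}3\ge\tfrac{38}{24}.$$

Now let $u$ be $(x+y)/4$ truncated at $\pm\frac18$. Then $v-\nabla u=(0,\frac34,\frac34)$ on three quarters of $A$, and $v-\nabla u=v$ on the rest. By Theorem A, almost surely,
$$\lim_n\frac{\phi_n}{n^2}\le1.02\Big(\frac34\cdot\frac32+\frac14\cdot\frac53\Big)=1.02\cdot\frac{37}{24}<\frac{38}{24}\le\Phi^{\rm flat}(\tfrac18).$$
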